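\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
{\Large\bf DIFFRACTIVE PHOTOPRODUCTION OF PION PAIRS
IN A UNITARY S\"ODING MODEL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}
\begin{abstract}
We include elastic $\pi\pi$ rescattering in the S\"oding model and solve the
model at arbitrary momentum transfer. We then derive a two--sided bound on the
effect of off--shell form factors and absorption on the forward mass spectrum.
Form factors used in the literature change the non-resonant amplitude at the
$\rho$ peak by up to 36\%. For all of them, one combination of three points of
the spectrum gives the $\pi p$ total cross section of the model to within 3\%,
whatever the $\rho$ production amplitude. Absorption of the usual strength
lowers this combination by at most a further 3.2\%.
\end{abstract}

\section{Introduction}

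The ZEUS and H1 Collaborations have measured the reaction
$\gamma p\to\pi^+\pi^-p$ at HERA with high statistics~\cite{zeus,h1}. The
$\rho^0$ peak in these data is skewed. This is explained by the interference of
the resonance with the Drell--S\"oding process, in which the photon turns into
two pions and one of them scatters on the proton~\cite{ds}. The skewing
therefore measures the $\pi p$ cross section at energies which pion beams do
not reach, as was proposed by Arneodo (see~\cite{sz,rs}).

Three effects stand in the way: 1) the scattered pion is off the mass shell,
2) both pions can interact with the proton, and 3) the pions rescatter on each
other. Starkov and Zotov~\cite{sz} found non-resonant cross sections of
$4.6\,\mu b$ and $10\,\mu b$ for two choices of the off--shell form factor.
Ryskin and Shabelski~\cite{rs} estimated $\sigma_{tot}(\pi p)$ with a chosen
form factor and a chosen strength of absorption. The most recent calculation,
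by Lebiedowicz, Nachtmann and Szczurek~\cite{lns,add}, is gauge invariant and
describes the HERA data well. It also shows that one and the same form factor
gives very different results for two ways of restoring gauge
invariance~\cite{add}.

In~\cite{rs,lns,add}, as in~\cite{jpac}, the resonance is added to a
Drell--S\"oding term which has no $\pi\pi$ phase, so the sum does not obey
Watson's theorem. Rescattering was studied much earlier~\cite{kr,pump,bauer},
and it is usually approximated by a factor $e^{i\delta}\cos\delta$ in the
non-resonant $P$ wave~\cite{pump,bauer}. The connection between the forward
spectrum and the pion form factor is also known~\cite{gvd}. These treatments
leave the first two effects dependent on the model.

In this note we treat the three effects together and bound the first two. We
use the Muskhelishvili--Omn\`es method~\cite{mo}, which has been applied to the
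Deck mechanism and to $\gamma\gamma^*\to\pi\pi$~\cite{deck}, and the idea of
Chew and Low~\cite{cl} of extrapolating to the pion pole. The main result is
the inequality (\ref{main}). To our knowledge this inequality and the closed
solution (\ref{closed}) for $t\ne0$ are new.

The model is formulated and solved in Section 2. The bound is derived in
Section 3 and evaluated in Section 4. Section 5 extends it to absorption, and
the limitations are collected in the Conclusions.

\section{A unitary model for the photoproduction of pion pairs}

Let $Q$, $p$ and $q_\pm$ be the 4--momenta of the real photon, the proton and
the pions, $m$ the pion mass, $s=M^2=(q_++q_-)^2$ and $\beta^2=1-4m^2/s$. We
keep the leading power of the $\gamma p$ energy, so that $p^2=0$ and
$t=-\vec\Delta^2$, where $\vec\Delta$ is the transverse momentum of the pair.
With $z=(q_+p)/(Qp)$ the transverse momenta of the pions are
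$\vec q_+=\vec k+z\vec\Delta$ and $\vec q_-=-\vec k+(1-z)\vec\Delta$. The
direction $n$ of the $\pi^+$ in the helicity frame is given by
\[
\vec k=\tfrac12M\beta\,(n_x,n_y),\qquad \zeta\equiv2z-1=\beta n_z .
\]
The $\pi^\pm p$ amplitudes are taken imaginary and proportional to
$\sigma e^{Bt/2}$, with a constant $\sigma=\sigma_{tot}(\pi p)$. We write
\begin{equation}
\frac{d\sigma}{dt\,ds\,d^2n}=\frac{\alpha\sigma^2e^{Bt}}{32\pi^3}\,
\beta\sum_{\vec e}|A|^2 , \label{cs}
\end{equation}
where $\vec e$ runs over two transverse polarizations. In the gauge
$(\epsilon p)=0$ the two S\"oding diagrams
give~\cite{pump,rs}\footnote{The gauge invariant form follows from
$\epsilon\to\epsilon-Q(\epsilon p)/(Qp)$. For $F=1$, eqs.~(\ref{cs}) and
(\ref{born}) agree with eqs.~(1) and (2) of~\cite{sz} at $z=1/2$. At other $z$
the two diagrams are weighted differently there. We take only the form factors
and parameter values from that paper.}
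\begin{equation}
A_D=\frac12\left[(1-z)\frac{\vec e\cdot\vec q_+}{D_+}F(D_+)
-z\frac{\vec e\cdot\vec q_-}{D_-}F(D_-)\right]. \label{born}
\end{equation}
Here $F$ is the off--shell form factor, and $D_\pm=2(Qq_\pm)$, that is,
$D_+=(\vec q_+^{\,2}+m^2)/z$ and $D_-=(\vec q_-^{\,2}+m^2)/(1-z)$.

The amplitude $A_D$ is odd in $n$. We write its $P$ wave as
$\sum_jb_j(s,t)T_j$, where
\begin{equation}
T_0=\vec e\cdot\vec k,\qquad T_1=\zeta\,\vec e\cdot\vec\Delta,\qquad
T_2=2(\vec e\cdot\vec\Delta)(\vec k\cdot\vec\Delta)
-\vec\Delta^2\,\vec e\cdot\vec k
\end{equation}
change the helicity by 0, 1 and 2 units. This basis introduces no kinematic
singularities or constraints. Indeed, in our gauge the scalars linear in
$\epsilon$ and in $r=q_+-q_-$ are $(\epsilon r)$, $(\epsilon P)(rp)/(Qp)$ and
$(\epsilon P)(rQ)$, where $P=q_++q_-$. Up to a common sign they equal
$2T_0+T_1$, $T_1$ and $T_2-tT_0-(s+t)T_1/2$. This transformation is polynomial
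and has a constant determinant.

For $F=1$ the $b_j$ are elementary. Take $\vec\Delta$ along the $x$ axis and
put
\[
C=\frac{s+t}{s-t},\quad S=\frac{2M|\vec\Delta|}{s-t},\quad
\xi=Cn_z-Sn_x,\quad \xi'=Cn_x+Sn_z .
\]
Then $C^2+S^2=1$ and $D_\pm=(s-t)(1\mp\beta\xi)/2$. Using
$\xi'-n_x=(\xi+n_z)|\vec\Delta|/M$ in the second step, we obtain
\begin{align*}
(s-t)A_D&=\frac{(1-\beta\xi\zeta)\,\vec e\cdot\vec k
+\frac12\beta\xi(1-\zeta^2)\,\vec e\cdot\vec\Delta}{1-\beta^2\xi^2}\\
&=\frac{M\beta}{2}(e_x\xi'+e_yn_y)
\left[C+\frac{1-C-S\beta^2\xi\xi'}{1-\beta^2\xi^2}\right]-\frac{T_1}{2}.
\end{align*}
After division by $1-\beta^2\xi^2$, the functions $\xi'$, $n_y$,
$\beta^2\xi\xi'^2$ and $\xi\xi'n_y$ have the $P$ waves $(1+Y)\xi'$,
$(1+Y)n_y$, $Y\xi$ and 0, where
\[
1+Y=\frac34\int_{-1}^1\frac{(1-\xi^2)\,d\xi}{1-\beta^2\xi^2}
=\frac{3}{2\beta^2}\left[1-\frac{1-\beta^2}{\beta}L\right],\qquad
L=\frac12\ln\frac{1+\beta}{1-\beta}.
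\]
Returning to $n_x$ and $n_z$ we find
\begin{equation}
b_j=\frac{P_j+Q_jY}{(s-t)^3},\qquad
\begin{array}{ll}
P_0=s(s-t), & Q_0=-4st,\\
P_1=(s^2-t^2)/2,\quad & Q_1=-s(s+3t),\\
P_2=-(s-t), & Q_2=2(s+t).
\end{array} \label{bj}
\end{equation}

We now allow any $F$ and add the resonance and the rescattering:
\[
A=A_D+\sum_jr_j(s,t)\,T_j,\qquad h_j=b_j+r_j .
\]
Rescattering in the waves with $l\ge3$ is neglected. The model is defined by
two conditions at fixed $t$.

(i) The $r_j$ are analytic in the $s$ plane cut along $s\ge4m^2$, continuous up
to the cut and polynomially bounded, and they vanish as $s\to-\infty$. Thus all
left--hand singularities are those of $A_D$.

(ii) On the cut, $h_j(s+i0)=e^{2i\delta}h_j(s-i0)$. The $\pi\pi$ $P$ wave phase
satisfies $0\le\delta\le\pi$, $\delta(4m^2)=0$ and $\delta(\infty)=\pi$, and it
is H\"older continuous in $1/s$.

We introduce the Omn\`es function and its spectral weight,
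\[
\Omega(s)=\exp\left[\frac s\pi\int\frac{\delta(s')\,ds'}{s'(s'-s)}\right],
\qquad w=-{\rm Im}\,\frac1\Omega=\frac{\sin\delta}{|\Omega|}\ge0 .
\]
All integrals over $s'$ run from $4m^2$ to infinity. Under (ii), $-s\Omega(s)$
tends at infinity to a positive constant, which we call $1/\gamma$. Cauchy's
formula for $1/(s\Omega)$ then gives
\begin{equation}
\frac1{\Omega(s)}=1-\gamma s-\frac s\pi\int\frac{w(s')\,ds'}{s'(s'-s)},\qquad
\Omega'(0)=\gamma+\frac1\pi\int\frac{w(s')\,ds'}{s'^2}. \label{inv}
\end{equation}
Condition (ii) says that $r_j/\Omega$ has the discontinuity $2iwb_j$. For
smooth $b_j=O(s^{-1/2})$, both conditions are therefore met by
\begin{equation}
h_j=b_j+\Omega(s)\left[c_j(t)+\frac s\pi
\int\frac{w(s')\,b_j(s',t)\,ds'}{s'(s'-s)}\right]. \label{mo}
\end{equation}
There is no other solution. The difference of two solutions, divided by
$\Omega$, is entire, polynomially bounded and $o(s)$ as $s\to-\infty$, so it is
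a constant. The three $c_j(t)$ correspond to the three $\rho$ production
amplitudes. They are real if all diffractive amplitudes are imaginary, as we
assume. The $P$ wave cross section is
\begin{equation}
\frac{d\sigma_P}{dt\,ds}=\frac{\alpha\sigma^2e^{Bt}}{48\pi^2}\,\beta^3
\left(s|h_0|^2+2|t|\,|h_1|^2+st^2|h_2|^2\right). \label{csp}
\end{equation}

For $F=1$ the whole $t$ dependence of the integral can be made explicit. Put
\[
U(s)=\frac s\pi\int\frac{w(s')Y(s')\,ds'}{s'(s'-s)},\qquad
\Phi_j(s)=Q_jU(s)-\frac{P_j}{\Omega(s)} .
\]
Then, with redefined $c_j$ and with primes denoting $\partial/\partial s$,
\begin{equation}
h_j=b_j+\Omega(s)\left[c_j+\frac{\Phi_j(s)-\Phi_j(t)-(s-t)\Phi_j'(t)
-\frac12(s-t)^2\Phi_j''(t)}{(s-t)^3}\right]. \label{closed}
\end{equation}
Indeed, the bracket is regular at $s=t$, is bounded as $s\to-\infty$, and by
(\ref{bj}) has the discontinuity $2iwb_j$. By uniqueness it coincides with the
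bracket in (\ref{mo}).

For fits in the $\rho$ region no integration is needed. With
$\ell=\ln[(\beta-1)/(\beta+1)]$ and $J=(2+\beta\ell)/\pi$, the
Gounaris--Sakurai form~\cite{gs} and the corresponding $U$ are
\begin{equation}
\frac1\Omega=1-\kappa_1s-\kappa_2(s-4m^2)J,\qquad
U=\kappa_2\left[\Big(\frac s2+4m^2\Big)J+\frac{3m^2}{2\pi}\ell^2\right],
\end{equation}
where $\kappa_{1,2}$ are fixed by the $\rho$ mass and width.\footnote{This form
has a spurious pole at very large negative $s$, so it is only a low--mass
parametrization. It is not used in the bounds below.} The required relation
${\rm Im}\,U=\kappa_2s\beta^3Y$ follows from $\ell=-2L+i\pi$ on the cut.

The earlier prescriptions are truncations of (\ref{mo}). Omitting the integral
gives a resonance plus a real background. Omitting only its principal value
gives $c_j\Omega+b_je^{i\delta}\cos\delta$.

\section{A bound on the role of form factors}

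At $t=0$ we have $D_\pm=s(1\mp\beta\cos\theta)/2$, where $\cos\theta=n_z$, and
$A_D=f(s,\theta)\,\vec e\cdot\vec k/s$ with $f=[F(D_+)+F(D_-)]/2$. Other kinds
of form factor, and absorption, change only the function $f$. Hence
\[
b_0=\frac{\phi(s)}s,\qquad
\phi(s)=\langle f\rangle\equiv\frac34\int_{-1}^1f\,\sin^2\theta\;d\cos\theta .
\]
Put $H=sh_0/\Omega$. This function is real, and by (\ref{csp}) it is
measurable:
\begin{equation}
\Sigma(s)\equiv\left[\frac{48\pi^2s}{\alpha\beta^3|\Omega|^2}\,
\frac{d\sigma_P}{dt\,ds}\Big|_{t=0}\right]^{1/2}=\sigma H(s). \label{Sig}
\end{equation}
We have taken $H>0$, which corresponds to the constructive interference seen
below the peak.

For bounded $\phi$ the integral in (\ref{mo}) converges without the
subtraction. Combining it with (\ref{inv}) we get
\begin{gather}
H(s)=\phi(0)+s\,[c-g(s)], \label{H}\\
g(s)=\frac{\phi(0)-\phi(s)}s+\gamma\phi(s)
+\frac1\pi\int\frac{w(s')}{s'}\,\frac{\phi(s)-\phi(s')}{s'-s}\,ds' ,\label{g}
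\end{gather}
where $c$ is an unknown constant. For $\phi=1$ the function $\Sigma$ is a
straight line with intercept $\sigma$ (compare~\cite{gvd}). In general we take
$N\ge2$ distinct points $s_i>0$ and extrapolate to $s=0$ by a polynomial:
\begin{equation}
\Sigma_N=\sum_{i=1}^N\Sigma(s_i)\prod_{k\ne i}\frac{s_k}{s_k-s_i}.
\end{equation}
The constant $c$ drops out, and (\ref{H}) gives
\begin{equation}
E_N\equiv\phi(0)-\frac{\Sigma_N}\sigma
=s_1\cdots s_N\sum_i\frac{g(s_i)}{\prod_{k\ne i}(s_k-s_i)} . \label{EN}
\end{equation}

Our main result is the following. {\it Suppose that}
\begin{equation}
\phi(s)={\rm const}+\int_0^\infty e^{-vs}\,dq(v) \label{class}
\end{equation}
{\it with a finite positive measure $dq$. Then, for every phase allowed by
{\rm(ii)} and every $c$,}
\begin{equation}
0\le\phi(0)-\frac{\Sigma_N}\sigma\le\max\{1,\,s_N\Omega'(0)\}\,
\frac{s_1\cdots s_{N-1}}{(N-1)!}\,\big|\phi^{(N-1)}(0)\big| . \label{main}
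\end{equation}

To prove this, note that $E_N$ is linear in $\phi$ and vanishes for a constant
$\phi$. So it is enough to consider $\phi=e^{-vs}$. The identity
\[
\frac{e^{-vs}-e^{-vs'}}{s'-s}=\int_0^ve^{-s(v-x)}e^{-s'x}dx
\]
brings (\ref{g}) to the form
\[
g(s)=\int_{[0,v]}e^{-s(v-x)}\,[dx+dV(x)],\qquad
\frac{dV}{dx}=\gamma\,\delta_D(x)+\frac1\pi\int\frac{w(s')}{s'}e^{-s'x}ds' ,
\]
where $\delta_D$ is the Dirac function. The measure $dV$ is positive because
$\sin\delta\ge0$. By (\ref{inv}) its total mass is $\Omega'(0)$.

Let $u_i(x)=e^{-s_ix}$, and let $*$ denote convolution on $x\ge0$. Then
\[
\sum_i\frac{u_i}{\prod_{k\ne i}(s_k-s_i)}=u_1*\dots*u_N ,
\]
since both sides have the Laplace transform $\prod_i(a+s_i)^{-1}$. Therefore
\[
E_N=s_1\cdots s_N\,\big(u_1*\dots*u_N*[dx+dV]\big)(v)\ge0 .
\]
For the upper bound we replace $u_1,\dots,u_{N-1}$ by 1. The function
$G(v)=(1*u_N)(v)=(1-e^{-s_Nv})/s_N$ is increasing and $0\le G(v)\le v$, so
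\[
\big(G*[dx+dV]\big)(v)\le\frac{v-G(v)}{s_N}+\Omega'(0)\,G(v)
\le v\,\max\{1/s_N,\Omega'(0)\}.
\]
The remaining $N-2$ convolutions with 1 turn $v$ into $v^{N-1}/(N-1)!$.
Finally, $\int v^{N-1}dq=|\phi^{(N-1)}(0)|$, which proves (\ref{main}).

We now check that the usual form factors satisfy (\ref{class}). Put
$u=\frac14\sin^2\theta$ and $\nu=m^2/\Lambda^2$. We need the averages
$\langle u\rangle=\langle\cos^2\theta\rangle=1/5$, $\langle u^2\rangle=3/70$
and $\langle\cos^4\theta\rangle=3/35$.

(a) The form factor of~\cite{sz} is $f=\Lambda^2/(\Lambda^2+\vec k^2)$, with
$\vec k^2=u(s-4m^2)$. For $\nu<1$ this is a pole at negative $s$ with a
positive residue, which has the form (\ref{class}). Here
\[
\phi(0)=1+\frac45\nu+\frac{24}{35}\nu^2+\dots,\qquad
\phi''(0)\le\frac{3}{35\Lambda^4(1-\nu)^3}.
\]

(b) The form factor of~\cite{rs} is $F=\Lambda^2/(\Lambda^2+D)$. It gives
\[
f=\frac{\Lambda^2(\Lambda^2+s/2)}{us^2+(\Lambda^2+m^2\cos^2\theta)s+\Lambda^4},
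\qquad \phi''(0)=\frac{3}{5\Lambda^4}\Big(1+\nu+\frac27\nu^2\Big).
\]
At the zero of the numerator, $s=-2\Lambda^2$, the denominator equals
$-\Lambda^2(\Lambda^2+2m^2)\cos^2\theta\le0$. So the two poles lie at negative
$s$ on either side of this zero, and both residues are positive.

(c) For $F=e^{-D/\Lambda^2}$ we have $\phi=\chi_1$, where
\[
\chi_y(s)=e^{-s/2\Lambda^2}
\Big\langle\cosh\frac{y\beta s\cos\theta}{2\Lambda^2}\Big\rangle,
\qquad0\le y\le1 .
\]
The average $\langle\cosh(K\cos\theta)\rangle$ equals the mean of
$e^{{\bf K}\cdot{\bf X}}$ over the ball $|{\bf X}|\le1$, for any complex
3--vector with ${\bf K}^2=K^2$. We choose
${\bf K}=y\,(s-2m^2,\,2im^2,\,0)/2\Lambda^2$. Then $\chi_y$ is the mean of
\[
e^{-s(1-yX_1)/2\Lambda^2}\;e^{-y\nu X_1}\cos(y\nu X_2),
\]
which has the form (\ref{class}) for $\nu\le\pi/2$. Expansion in $s$ gives
\[
|\chi_y'(0)|\le\frac1{\Lambda^2}\Big(\frac12+\frac\nu{10}\Big),\qquad
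\chi_y''(0)\le\frac1{\Lambda^4}
\Big(\frac3{10}+\frac\nu{10}+\frac{\nu^2}{140}\Big).
\]

(d) In~\cite{add} the exponential form factor comes with an extra contact term
(eq.~(2.16) there). In our limit it adds
\[
-\frac14\,\vec e\cdot(\vec q_+-\vec q_-)\,\frac{F(D_+)-F(D_-)}{D_+-D_-}
\]
to $A_D$. Then $\phi=\chi_1+s\bar\chi/2\Lambda^2$ with
$\bar\chi=\int_0^1\chi_y\,dy$. This $\phi$ is not of the form (\ref{class}), but
it can be reduced to it. By (\ref{g}), multiplying $\bar\chi$ by $s$ turns $g$
into $sg+{\rm const}$. Writing $s_i=s_1+(s_i-s_1)$ in (\ref{EN}), we find
\begin{equation}
E_3[\phi]=E_3[\chi_1]+\frac{s_1}{2\Lambda^2}
\big(E_3[\bar\chi]-E_2[\bar\chi]\big), \label{contact}
\end{equation}
where $E_2$ is taken at the points $s_2,s_3$. The inequality (\ref{main})
applies to each of the three terms.

\section{Numerical results}

The numbers below are obtained by substitution in the formulas above. We choose
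$M_{1,2,3}=0.40,\,0.55,\,0.70$~GeV, for which
\begin{equation}
\Sigma_3=3.152\,\Sigma(s_1)-2.934\,\Sigma(s_2)+0.782\,\Sigma(s_3).
\label{three}
\end{equation}
In the elastic approximation $\Omega$ is the pion electromagnetic form factor,
so $\Omega'(0)=\langle r_\pi^2\rangle/6\simeq1.8$~GeV$^{-2}$. We use only
$\Omega'(0)\le2$~GeV$^{-2}$. Then (\ref{main}) becomes
\begin{equation}
0\le\phi(0)-\Sigma_3/\sigma\le(0.0242\ {\rm GeV}^4)\,\phi''(0). \label{num}
\end{equation}

The table compares this with the usual method. The interference at the peak
measures the product $\sigma\phi(m_\rho^2)$, so $\phi(m_\rho^2)$ is the
model--dependent factor by which that method has to divide.

\begin{center}
\begin{tabular}{lccc}
\hline
Form factor & $\phi(m_\rho^2)$ & $\phi''(0)$, GeV$^{-4}$ & $\Sigma_3/\sigma$\\
\hline
none & 1 & 0 & 1\\
(a) $\Lambda=0.775$ GeV~\cite{sz} & 0.85 & $\le0.263$ & 1.020 -- 1.027\\
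(a) $\Lambda=1.3$ GeV~\cite{sz} & 0.94 & $\le0.032$ & 1.008 -- 1.010\\
(b) $\Lambda^2=1.5$ GeV$^2$~\cite{rs} & 0.84 & $\le0.271$ & 0.993 -- 1.000\\
(c) $\Lambda=0.8$ GeV & 0.64 & $\le0.740$ & 0.982 -- 1.000\\
(d) $\Lambda=0.8$ GeV~\cite{add} & 0.93 & see (\ref{contact}) & 0.979 -- 1.030\\
\hline
\end{tabular}
\end{center}

The form factors change $\phi(m_\rho^2)$ by up to 36\%, but they change
$\Sigma_3$ by at most 3\%. The last two rows are the two prescriptions found to
be very different in~\cite{add}. The excess in the rows (a) arises because that
form factor is normalized at $\vec k^2=0$ rather than at the pion pole. The
extrapolation amplifies experimental errors only moderately: independent errors
of 1\% in the three cross sections give about 2\% in $\Sigma_3$.

The shape of the forward spectrum is constrained in the same way. Let $H_2$ be
the quadratic polynomial which agrees with $H$ at $s=0$, $s_a=0.375$~GeV$^2$
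and $s_b=0.75$~GeV$^2$. By (\ref{H}), $H_2(s)-H(s)$ equals $s(s-s_a)(s-s_b)$
times the sum in (\ref{EN}) taken at the points $s,s_a,s_b$. Hence (\ref{main})
gives
\begin{equation}
|H(s)-H_2(s)|\le(0.022\ {\rm GeV}^4)\,\phi''(0),\qquad M\le0.9\ {\rm GeV}.
\end{equation}
For both form factors of~\cite{sz} this is less than 0.006, to be compared with
$H(0)\simeq1$.

\section{Some remarks on absorption}

We now let both pions scatter on the proton. In the eikonal approximation their
profile functions combine as $\Gamma_++\Gamma_--\lambda\Gamma_+\Gamma_-$, where
$\lambda\ge1$ allows for diffractive excitation of the proton~\cite{sz,rs}. Put
$\vec\psi(\vec k)=\vec k/(\vec k^2+m^2)$. For $F=1$ the first two terms give
(\ref{born}), which is
$\frac12z(1-z)\,\vec e\cdot[\vec\psi(\vec q_+)-\vec\psi(\vec q_-)]$. In the
third term the pions receive the momenta $\vec\Delta/2\pm\vec l$. It adds to
$A_D$
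\begin{equation}
A_{abs}=-\eta\,e^{-Bt/4}z(1-z)\,\vec e\cdot
\vec\psi_B\big(\vec k+\tfrac12\zeta\vec\Delta\big),\qquad
\eta=\frac{\lambda\sigma}{16\pi B}, \label{abs}
\end{equation}
where
\[
\vec\psi_B(\vec k)=\frac B\pi\int d^2l\;e^{-B\vec l^{\,2}}\vec\psi(\vec k-\vec l\,)
=\vec k\int_0^Bdv\;e^{-v(\vec k^2+m^2)}\,e^{-m^2v^2/(B-v)} .
\]
To obtain the last form, write
$\vec\psi=\vec k\int_0^\infty d\tau\,e^{-\tau(\vec k^2+m^2)}$, do the Gaussian
integral and put $v=B\tau/(B+\tau)$. We attach no form factor to $A_{abs}$.
Since $|\vec\psi_B|\le1/|\vec k|$, its $P$ wave coefficients are $O(s^{-1/2})$,
and the solution (\ref{mo}) applies.

At $t=0$ this term adds $-\eta R(m_t^2)$ to $f$, where
$m_t^2=\vec k^2+m^2=m^2\cos^2\theta+us$. Integration by parts gives
\[
R(m_t^2)=\int_0^B\big(1-e^{-vm_t^2}\big)\,dp(v),\qquad
p(v)=1-e^{-m^2v^2/(B-v)} .
\]
Here $dp$ is a probability measure, so absorption also has the form
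(\ref{class}). Because $v\le B$, it lowers $\phi(0)$ by at most $\eta Bm^2/5$
and contributes at most $3\eta B^2/70$ to $\phi''(0)$. Two consequences follow.

First, $\phi(0)\le1$ for the form factors (b) and (c). For them (\ref{main})
gives
\begin{equation}
\sigma_{tot}(\pi p)\ge\Sigma_N
\end{equation}
for every $N\ge2$ and any strength of absorption.

Second, for $B=10$~GeV$^{-2}$ absorption lowers $\Sigma_3/\sigma$ by at most
$0.143\,\eta$. With $\sigma=29.2$~mb~\cite{sz} and $\lambda=1.5$~\cite{rs} we
have $\eta\simeq0.224$, and the shift is at most 0.032. Thus for all rows of
the table, with absorption up to this strength,
\begin{equation}
0.947\le\Sigma_3/\sigma_{tot}(\pi p)\le1.030 . \label{final}
\end{equation}
By contrast, at the peak $\langle m_t^2\rangle=0.124$~GeV$^2$ and $R\simeq0.6$.
Absorption lowers $\phi(m_\rho^2)$ by about 0.13, so over the same set of
models $\phi(m_\rho^2)$ ranges from about 0.5 to 1.

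Eq.~(\ref{abs}) also clarifies the dip in $d\sigma/dt$ discussed in~\cite{sz}.
For $F=1$ and $\vec k^2\gg|t|,\,1/B$, the sum $A_D+A_{abs}$ is proportional to
$1-\eta e^{-Bt/4}$. This is the factor used there, and it has a zero. The full
cross section $d\sigma/dt\,ds$ has no zero at any $t<0$ and $s>4m^2$. To see
this, take $\vec e$ along $y$. The function $(1-\beta^2\xi^2)A$, including
absorption and rescattering, is entire in $n$. If it vanished on the real
sphere, it would vanish on the complex sphere $n^2=1$. But on the curve
$\beta\xi=1$ it equals $k_y(1-\zeta)/(s-t)$, which is not identically zero for
$t\ne0$. So the dip is at least partly filled, as was anticipated
in~\cite{sz}.

\section{Conclusions}

We have obtained a gauge invariant amplitude for $\gamma p\to\pi^+\pi^-p$ which
contains the resonance, the S\"oding term and absorption, and which satisfies
elastic $P$ wave unitarity at all $t$. Without form factors and absorption it
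has the closed form (\ref{closed}).

The strong dependence on form factors found in~\cite{sz,add} can be largely
removed from the determination of $\sigma_{tot}(\pi p)$. Form factors and
absorption together change the non-resonant amplitude at the peak by up to a
factor of two, while the combination (\ref{three}) stays in the range
(\ref{final}).

These bounds are exact within the model, whose main assumptions are (i) and
(ii). The growth condition in (i) can be relaxed by one power of $s$, since a
term $s^2$ in $H$ drops out of $\Sigma_3$. Inelastic channels are neglected. A
term $\rho_0/(s'-s)$ in $h_0/\Omega$ would shift $\Sigma_3/\sigma$ by
$\rho_0\prod_is_i/(s'-s_i)$, which is $0.005\rho_0$ at $s'=2$~GeV$^2$. The
$\rho$--$\omega$ mixing and the slow rise of $\sigma$ with energy are also
outside the bounds and must be corrected for separately.

We have made no fit to data. An application needs the $P$ wave cross section,
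extrapolated to $t=0$, at masses down to about 0.4~GeV. For $K^+K^-$ and
$D^+D^-$ pairs eqs.~(\ref{bj}) and (\ref{abs}) hold with the appropriate
parameters, but the rescattering involves coupled channels and we have not
proved the corresponding bounds.

\end{document}
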